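\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\NN{{\mathcal N}}
\renewcommand{\phi}{\varphi}

\title[Separable Barriers for Nonlocal KPP Fronts]
{Separable Barriers for Nonlocal KPP Fronts\\ in Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the front propagation theorems of Souganidis and Tarfulea for periodic KPP equations with nonlocal diffusion of order $\alpha\in(0,2)$. Both the position of the front and the convergence to the steady state behind it follow by comparison with functions of one form: an exponential in time, times a periodic function, times a time-independent algebraic weight.
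\end{abstract}

\maketitle

\section{Introduction}

\noindent We are concerned with the spreading, over long times and large distances, of the solution to
\begin{equation}\label{main-eq}
u_t+L^\alpha[u]=f(x,u)\ \text{ in }\ \RR^d\times(0,\infty)\quad\text{and}\quad u(\cdot,0)=u_0\ \text{ on }\ \RR^d,
\end{equation}
where $\alpha\in(0,2)$ and
\[
L^\alpha[u](x):=\mathrm{p.v.}\int\big(u(x)-u(x+y)\big)K(x,y)\,dy .
\]
The reaction $f$ is of KPP type, the kernel $K$ is even in $y$ and at most of size $|y|^{-d-\alpha}$, and both are periodic in $x$. The periodic principal eigenvalue $\lambda_1$ of $L^\alpha-\partial_uf(\cdot,0)$ is negative, and $u_0$ decays like $|x|^{-d-\alpha}$. The precise hypotheses are \eqref{ass-f}--\eqref{ass-data} below.

The front moves exponentially fast. To observe it one sets, as in M\'el\'eard and Mirrahimi \cite{MM},
\[
u^\epsilon(x,t):=u(\hat x|x|^{1/\epsilon},t/\epsilon)\quad\text{and}\quad v^\epsilon:=\epsilon\log u^\epsilon ,
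\]
where $\hat x:=x/|x|$ and $\hat 0:=0$. The two theorems below are due to Souganidis and Tarfulea \cite[Theorems 1.1 and 1.2]{ST}, and our contribution is the proof. The first identifies the limit of $v^\epsilon$.

\begin{theorem}\label{thm-v}
Assume \eqref{ass-f}, \eqref{ass-K}, \eqref{ass-eig} and \eqref{ass-data}. As $\epsilon\to0$, and uniformly in $\RR^d\times[0,T]$ for every $T>0$, $v^\epsilon$ converges to
\begin{equation}\label{limit}
v(x,t):=\min\big(0,|\lambda_1|t-(d+\alpha)\log|x|\big).
\end{equation}
This is the only continuous viscosity solution of
\begin{equation}\label{VI}
\max(v_t-|\lambda_1|,v)=0\ \text{ in }\ \RR^d\times(0,\infty)\quad\text{and}\quad v(x,0)=\min\big(0,-(d+\alpha)\log|x|\big).
\end{equation}
\end{theorem}

The second describes $u^\epsilon$ on each side of the front. It involves a positive periodic steady state $u^+$, that is, a solution of $L^\alpha[u^+]=f(x,u^+)$ in $\RR^d$.

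\begin{theorem}\label{thm-u}
Assume \eqref{ass-f}, \eqref{ass-K}, \eqref{ass-eig} and \eqref{ass-data}, and let $u^+$ be a positive periodic steady state. As $\epsilon\to0$, and locally uniformly,
\[
\begin{cases}
u^\epsilon(x,t)\to0 & \text{in }\ \{(x,t):\ t\ge0,\ |x|^{d+\alpha}>e^{|\lambda_1|t}\},\\[2mm]
\dfrac{u^\epsilon(x,t)}{u^+(\hat x|x|^{1/\epsilon})}\to1 & \text{in }\ \{(x,t):\ t>0,\ |x|^{d+\alpha}<e^{|\lambda_1|t}\}.
\end{cases}
\]
\end{theorem}

\noindent The restriction $t>0$ in the second line is implicit in \cite{ST}. It is necessary, since $u^\epsilon(x,0)\to u_0(0)$ when $|x|<1$.

For the Laplacian, KPP fronts issued from localized data have finite speed; see Aronson and Weinberger \cite{AW} and, for the approach through viscosity solutions, Evans and Souganidis \cite{ES}. Hamel and Roques \cite{HR} showed that slowly decaying data accelerate the front, and Henderson \cite{He} treated such data in periodic media. Exponential propagation for fractional diffusion was proved by Cabr\'e and Roquejoffre \cite{CR}. Cabr\'e, Coulon and Roquejoffre \cite{CCR} found the rate $|\lambda_1|/(d+\alpha)$ for the fractional Laplacian and $f=\mu(x)u-u^2$. Their barriers are products of the principal eigenfunction and an expanding logistic profile.

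The proof in \cite{ST} is an infinite iteration, each step of which improves the bounds on the half-relaxed limits of $v^\epsilon$ by a perturbed test function argument. The simplest earlier proof that we know, and the closest to ours, is due to L\'eculier \cite{Le}. It is written for stable kernels, with indications for those of \cite{ST}, and has three parts. First, $L^\alpha$ and an associated bilinear form are estimated on an algebraic profile, following \cite{MM} and Coulon \cite{Co}. Next, expanding logistic barriers are built for the rescaled equation, using two-sided bounds on $\partial_u(f/u)$. Finally, the convergence to $u^+$ is obtained by the perturbed test function method.

Our barriers do not expand. With $\rho_R(x):=(1+|x|^2/R^2)^{-(d+\alpha)/2}$, they all have the form
\begin{equation}\label{barrier}
w(x,t)=a\,e^{\gamma t}\,p(x)\,\rho_R(x),
\end{equation}
where $a$, $\gamma$ and $R$ are constants and $p$ is periodic. The point is to choose $R$ according to the time at which $u$ is to be estimated. For every $R\ge1$, the initial datum already lies above a fixed multiple of $R^{-d-\alpha}\rho_R$, a plateau of width $R$. When $R$ is large, multiplication by $\rho_R$ almost commutes with $L^\alpha$. Taking for $p$ the principal eigenfunction, we see that the plateau rises at a rate close to $|\lambda_1|$. It therefore reaches a fixed height at a time close to $(d+\alpha)\log R/|\lambda_1|$, which is the arrival time of the front. Taking then $p=u^+$, we see that a bounded additional time brings the same plateau as close to $u^+$ as we wish.

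This removes the rescaled equation, the logistic profile, the quadratic structure of $f$, and the perturbed test function argument. What remains is the comparison principle and one integral estimate, Lemma~\ref{lem-weight}, which is proved by a single splitting valid for all $\alpha\in(0,2)$. Our bounds lose a factor $e^{\delta t}$ with $\delta$ arbitrarily small. This does not affect the two theorems, but we do not recover the finer location of level sets in \cite{CCR}.

Several ingredients come from earlier work. Multiplying an algebraic profile by the eigenfunction is the idea of \cite{CCR}. Estimates equivalent in substance to Lemma~\ref{lem-weight} appear in \cite{CCR} and \cite[Lemma~1]{Le}; see also Bonforte and V\'azquez \cite{BV} for the fractional Laplacian of such weights. That a slowly decaying tail grows essentially in place is the mechanism of \cite{HR,He}. For homogeneous equations, a small plateau is raised to the stable state in \cite{CR} and by Hu \cite{Hu}, who also estimates bounded convolution operators on the weights $\rho_R$ in one dimension. None of these results is used below.

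\subsection*{Organization of the paper}
Section~\ref{sec-prelim} contains the hypotheses, two lemmas, and the identity by which the barriers are checked. In Section~\ref{sec-v} we state two-sided bounds on $u$ and deduce Theorem~\ref{thm-v}. The bounds are proved in Section~\ref{sec-bounds}, and Theorem~\ref{thm-u} in Section~\ref{sec-u}. Appendix~\ref{app-standard} records the standard arguments for comparison and for uniqueness in \eqref{VI}. Lemma~\ref{lem-weight} is proved in Appendix~\ref{app-weight}.

\subsection*{Notation}
We abbreviate $n:=d+\alpha$, $\lambda:=|\lambda_1|$ and $L:=L^\alpha$. The supremum norm is $\|\cdot\|$, and $\log0=-\infty$.

\subsection*{Terminology}
Periodic means $\mathbb Z^d$-periodic in $x$. A sub-solution on $[t_0,t_1]\subset[0,\infty)$ is a bounded, continuous, nonnegative function $w$ on $\RR^d\times[t_0,t_1]$ such that $w_t$ and $L[w]$ exist and $w_t+L[w]\le f(x,w)$ at every point with $t>t_0$. Super-solutions satisfy the opposite inequality. The solution $u$ is both, on every $[0,T]$.

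\section{Assumptions and Preliminary Results}\label{sec-prelim}

\noindent We write the reaction as $f(x,s)=s\,q(x,s)$ and assume that
\begin{equation}\label{ass-f}
\begin{cases}
q\in C(\RR^d\times[0,\infty))\ \text{ is periodic in $x$ and strictly decreasing in $s$,}\\
q(\cdot,M)\le0\ \text{ for some }\ M>0 .
\end{cases}
\end{equation}
We set $\mu:=q(\cdot,0)=\partial_uf(\cdot,0)$. The kernel is periodic in $x$ and satisfies, for some $C_K>0$,
\begin{equation}\label{ass-K}
0\le K(x,y)=K(x,-y)\le C_K|y|^{-n}.
\end{equation}
The zero state is unstable, in the sense that
\begin{equation}\label{ass-eig}
L[\phi]-\mu\phi=\lambda_1\phi\ \text{ for some }\ \lambda_1<0\ \text{ and some positive periodic }\ \phi,
\end{equation}
and we normalize $\max\phi=1$. Finally, $u_0$ is continuous and, for some $c_1,c_2>0$,
\begin{equation}\label{ass-data}
c_1(1+|x|^2)^{-n/2}\le u_0(x)\le c_2(1+|x|^2)^{-n/2}.
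\end{equation}

These hypotheses are contained in those of \cite{ST}. That paper also has a lower bound on $K$, bounds on its $x$-derivatives, and quadratic bounds on $\mu s-f(x,s)$, none of which enters our estimates. As in \cite{ST}, where $\phi$ and $u^+$ are differentiated and treated as smooth, we understand both to be classical solutions. We use only that they are Lipschitz continuous and satisfy their equations pointwise. The existence of $u^+$ follows in the setting of \cite{ST} from the usual monotone iteration, and plays no role in Theorem~\ref{thm-v}.

The only property of $u$ that we need is the comparison principle, whose proof is recalled in Appendix~\ref{app-standard}. Thus any notion of solution for which it holds, such as the viscosity solutions of \cite{ST}, serves equally well.

\begin{lemma}\label{lem-comp}
Assume \eqref{ass-f} and \eqref{ass-K}. If $w$ is a sub-solution and $W$ a super-solution on $[t_0,t_1]$, and $w\le W$ at time $t_0$, then $w\le W$ in $\RR^d\times[t_0,t_1]$.
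\end{lemma}

For $R\ge1$, the weights $\rho_R(x)=(1+|x|^2/R^2)^{-n/2}$ satisfy
\begin{equation}\label{rho}
\rho_1\le\rho_R\le R^n\rho_1\quad\text{and}\quad 2^{-n/2}\min(1,R^n|x|^{-n})\le\rho_R(x)\le\min(1,R^n|x|^{-n}).
\end{equation}
We also allow $R=\infty$, with $\rho_\infty:=1$. The next lemma is proved in Appendix~\ref{app-weight}.

\begin{lemma}\label{lem-weight}
Assume \eqref{ass-K}, and let $p$ be a positive, periodic, Lipschitz function for which $L[p]$ exists at every point. There is a constant $C_p$ such that, for all $R\ge1$,
\[
\big|L[p\rho_R]-\rho_RL[p]\big|\le C_pR^{-\alpha/2}\,p\rho_R\ \text{ in }\ \RR^d .
\]
\end{lemma}

It follows that a function $w$ of the form \eqref{barrier}, with $a>0$, $\gamma\in\RR$ and $1\le R\le\infty$, satisfies
\begin{equation}\label{key}
\NN[w]:=\frac{w_t+L[w]-f(x,w)}{w}=\gamma+\frac{L[p]}{p}-q(x,w)+E\quad\text{with}\quad|E|\le C_pR^{-\alpha/2}.
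\end{equation}
It is a sub-solution if $\NN[w]\le0$ and a super-solution if $\NN[w]\ge0$. We will use \eqref{key} with $p=\phi$ and $p=u^+$, for which
\[
\frac{L[\phi]}{\phi}=\mu-\lambda\quad\text{and}\quad\frac{L[u^+]}{u^+}=q(x,u^+).
\]

\section{Two-sided Bounds and Proof of Theorem \ref{thm-v}}\label{sec-v}

\begin{proposition}\label{prop-bounds}
Assume \eqref{ass-f}--\eqref{ass-data}, fix $\delta\in(0,\lambda)$, and let $r(t):=e^{(\lambda-\delta)t/n}$. There exist $c,C>0$ such that, in $\RR^d\times[0,\infty)$,
\begin{equation}\label{bounds}
c\,\rho_{r(t)}(x)\le u(x,t)\le C\min\big(1,e^{(\lambda+\delta)t}\rho_1(x)\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-v}]
Evaluate \eqref{bounds} at $(\hat x|x|^{1/\epsilon},t/\epsilon)$ and take logarithms. By \eqref{rho},
\[
\epsilon\log(2^{-n/2}c)+\min\big(0,(\lambda-\delta)t-n\log|x|\big)\le v^\epsilon(x,t)\le\epsilon\log C+\min\big(0,(\lambda+\delta)t-n\log|x|\big).
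\]
Hence $|v^\epsilon-v|\le\delta t+C_\delta\,\epsilon$ in $\RR^d\times[0,\infty)$, with $C_\delta$ independent of $\epsilon$. Let $\epsilon\to0$ and then $\delta\to0$. The statement about \eqref{VI} is Lemma~\ref{lem-VI}.
\end{proof}

\section{Proof of Proposition \ref{prop-bounds}}\label{sec-bounds}

\begin{proof}
Fix $R_0\ge1$ such that $C_\phi R_0^{-\alpha/2}\le\delta/2$.

For the upper bound, let
\[
w:=\frac{c_2}{\min\phi}\,e^{(\lambda+\delta)t}\phi\,\rho_{R_0}.
\]
Since $q(x,w)\le\mu$, \eqref{key} gives $\NN[w]\ge\delta-\delta/2>0$. Also $w(\cdot,0)\ge c_2\rho_1\ge u_0$. Therefore $u\le w$, and $\rho_{R_0}\le R_0^n\rho_1$ yields $u\le Ce^{(\lambda+\delta)t}\rho_1$. The constant $\max(M,c_2)$ is another super-solution lying above $u_0$, so $u\le C$ as well.

For the lower bound, choose $\sigma\in(0,c_1R_0^{-n}]$ so small that $\mu(x)-q(x,s)\le\delta/2$ for all $x$ and all $s\in[0,\sigma]$. Given $T\ge0$, set
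\[
R:=R_0\,r(T)\quad\text{and}\quad w:=\sigma e^{(\lambda-\delta)(t-T)}\phi\,\rho_R .
\]
On $[0,T]$ we have $w\le\sigma$, so \eqref{key} gives $\NN[w]\le-\delta+\delta/2+\delta/2=0$. By \eqref{rho} and \eqref{ass-data},
\[
w(\cdot,0)=\sigma R_0^n\,\phi\,R^{-n}\rho_R\le c_1\rho_1\le u_0 .
\]
Therefore $u(\cdot,T)\ge\sigma\phi\rho_R\ge\sigma(\min\phi)\,\rho_{r(T)}$, and $c:=\sigma\min\phi$ does not depend on $T$.
\end{proof}

\section{Proof of Theorem \ref{thm-u}}\label{sec-u}

\begin{proof}
On a compact subset of the first region, $v$ has a negative maximum. By Theorem~\ref{thm-v}, $u^\epsilon=e^{v^\epsilon/\epsilon}$ tends to $0$ uniformly there.

Now fix a compact subset $S$ of the second region. There are $t_0>0$ and $\delta\in(0,\lambda/2)$ such that
\begin{equation}\label{S}
t\ge t_0\quad\text{and}\quad|x|^n\le e^{(\lambda-2\delta)t}\quad\text{for all }(x,t)\in S .
\end{equation}
Let $c$ and $r$ be given by Proposition~\ref{prop-bounds} for this $\delta$. Fix $\theta\in(0,1)$. By \eqref{ass-f} and periodicity, there is $\gamma>0$ such that, in $\RR^d$,
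\begin{equation}\label{gap}
q(x,\theta^{-1}u^+)+2\gamma\le q(x,u^+)\le q(x,\theta u^+)-2\gamma .
\end{equation}
Choose $\tau>0$ with $e^{-\gamma\tau}\|u^+\|\le c$. We claim that, for all large $T$,
\begin{equation}\label{squeeze}
\theta\,u^+\rho_{r(T-\tau)}\le u(\cdot,T)\le\theta^{-1}u^+\ \text{ in }\ \RR^d .
\end{equation}

For the right inequality, take $w:=\theta^{-1}e^{-\gamma(t-T)}u^+$ on $[0,T]$. Since $w\ge\theta^{-1}u^+$, \eqref{key} with $R=\infty$ and \eqref{gap} give $\NN[w]\ge-\gamma+2\gamma>0$. For large $T$ we have $w(\cdot,0)\ge c_2\ge u_0$, and comparison applies.

For the left inequality, take
\[
R:=r(T-\tau)\quad\text{and}\quad w:=\theta e^{\gamma(t-T)}u^+\rho_R\quad\text{on }\ [T-\tau,T],
\]
with $T\ge\tau$ so large that $C_{u^+}R^{-\alpha/2}\le\gamma$. Since $w\le\theta u^+$, \eqref{key} and \eqref{gap} give $\NN[w]\le\gamma-2\gamma+\gamma=0$. At time $T-\tau$ we have $w\le c\rho_R\le u$, by the choice of $\tau$ and \eqref{bounds}. Comparison applies again, and \eqref{squeeze} follows.

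For $(x,t)\in S$, put $X:=\hat x|x|^{1/\epsilon}$ and $T:=t/\epsilon\ge t_0/\epsilon$. By \eqref{S},
\[
\frac{|X|^n}{r(T-\tau)^n}\le e^{(\lambda-2\delta)T-(\lambda-\delta)(T-\tau)}\le e^{\lambda\tau-\delta t_0/\epsilon},
\]
so $\rho_{r(T-\tau)}(X)\to1$ uniformly on $S$. Thus \eqref{squeeze} yields $\theta^2\le u^\epsilon(x,t)/u^+(X)\le\theta^{-1}$ on $S$ for all small $\epsilon$. Since $\theta\in(0,1)$ was arbitrary, the proof is complete.
\end{proof}

\appendix

\section{Comparison and the Variational Inequality}\label{app-standard}

\noindent Both arguments in this appendix are standard.

\begin{proof}[Proof of Lemma \ref{lem-comp}]
Let $b:=\|\mu\|$. Since $q$ decreases in $s$, we have
\[
f(x,s)-f(x,s')\le(s-s')\,q(x,s')\le b\,(s-s')\quad\text{for }\ s>s'\ge0 .
\]
The function $\ell(x):=\log(1+|x|^2)$ has bounded second derivatives, and $|\ell(x+y)-\ell(x)|\le\log(2+2|y|^2)$. By \eqref{ass-K}, $|L[\ell]|\le C_0$ for some constant $C_0$.

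Suppose that $w>W$ somewhere. For small $\kappa>0$, the function
\[
z:=e^{-bt}(w-W)-\kappa\big(\ell+(C_0+1)t\big)
\]
attains a positive maximum over $\RR^d\times[t_0,t_1]$, necessarily at a point where $t>t_0$ and $w>W$. At that point
\[
0\le z_t+L[z]\le e^{-bt}\big(f(x,w)-f(x,W)-b(w-W)\big)-\kappa\le-\kappa,
\]
which is impossible.
\end{proof}

\begin{lemma}\label{lem-VI}
The function \eqref{limit} is the only continuous viscosity solution of \eqref{VI}.
\end{lemma}

\begin{proof}
The function $v$ satisfies the sub-solution condition because $v\le0$ and $v-\lambda t$ is nonincreasing in $t$. It satisfies the super-solution condition because it is smooth, with $v_t=\lambda$, wherever it is negative.

Let $\tilde v$ be a continuous viscosity solution, fix $x$, and set $z(t):=\tilde v(x,t)$. The equation contains no $x$-derivative. Adding $\pm k|\cdot-x|^2$ to a test function in $t$ and letting $k\to\infty$, we find that $\max(z'-\lambda,z)=0$ in $(0,\infty)$ in the viscosity sense. Hence $z\le0$, and $z$ is affine with slope $\lambda$ on each component of $\{t>0:z(t)<0\}$. No component can begin at a positive time, since $z$ would vanish there and then become positive. Therefore $z(t)=\min(0,z(0)+\lambda t)=v(x,t)$.
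\end{proof}

\section{Proof of Lemma \ref{lem-weight}}\label{app-weight}

\noindent Here $A\lesssim B$ means $A\le CB$ with $C$ depending only on $d$, $\alpha$, $C_K$ and $p$. Since $\min p>0$, it suffices to bound
\[
L[p\rho_R](x)-\rho_R(x)L[p](x)=\mathrm{p.v.}\int\big(\rho_R(x)-\rho_R(x+y)\big)p(x+y)K(x,y)\,dy
\]
in absolute value by a multiple of $R^{-\alpha/2}\rho_R(x)$.

From $1+|x|^2\le4\max(1+|x+y|^2,|y|^2)$ we get $\rho_1(x)^{-1}\le2^n(\rho_1(x+y)^{-1}+|y|^n)$. After multiplying by $\rho_1(x+y)$ and rescaling, this reads
\begin{equation}\label{ratio}
\frac{\rho_R(x+y)}{\rho_R(x)}\le2^n\Big(1+\frac{|y|^n}{R^n}\,\rho_R(x+y)\Big).
\end{equation}
By \eqref{ass-K} and \eqref{ratio}, and because $\int\rho_R=R^d\int\rho_1<\infty$, the region $|y|>R$ contributes at most a multiple of
\[
\rho_R(x)\Big(\int_{|y|>R}|y|^{-n}\,dy+R^{-n}\int\rho_R\Big)\lesssim R^{-\alpha}\rho_R(x)\le R^{-\alpha/2}\rho_R(x).
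\]

For $|y|\le R$, \eqref{ratio} gives $\rho_R(x+y)\lesssim\rho_R(x)$. Moreover, $|D^k\rho_R|\lesssim R^{-k}\rho_R$ for $k=1,2$, and $|p(x+y)-p(x)|\lesssim\min(1,|y|)\le|y|^{\alpha/2}$. Taylor's theorem then yields
\[
\Big|\big(\rho_R(x+y)-\rho_R(x)\big)p(x+y)-p(x)\,D\rho_R(x)\cdot y\Big|\lesssim\rho_R(x)\Big(\frac{|y|^2}{R^2}+\frac{|y|^{1+\alpha/2}}{R}\Big)\lesssim\rho_R(x)\,\frac{|y|^{1+\alpha/2}}{R},
\]
where we used $|y|/R\le\min(1,|y|)\le|y|^{\alpha/2}$. The term linear in $y$ drops out of the principal value because $K$ is even in $y$. Since $\alpha<2$, the region $|y|\le R$ contributes at most a multiple of
\[
\frac{\rho_R(x)}{R}\int_{|y|\le R}|y|^{1-\alpha/2-d}\,dy\lesssim R^{-\alpha/2}\rho_R(x).
\]
These bounds also show that the principal value defining $L[p\rho_R](x)$ exists. \qed

\begin{thebibliography}{99}

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. \textbf{30} (1978), 33--76.

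\bibitem{BV} M. Bonforte and J.~L. V\'azquez, \emph{Quantitative local and global a priori estimates for fractional nonlinear diffusion equations}, Adv. Math. \textbf{250} (2014), 242--284.

\bibitem{CCR} X. Cabr\'e, A.-C. Coulon and J.-M. Roquejoffre, \emph{Propagation in Fisher--KPP type equations with fractional diffusion in periodic media}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 885--890.

\bibitem{CR} X. Cabr\'e and J.-M. Roquejoffre, \emph{The influence of fractional diffusion in Fisher--KPP equations}, Comm. Math. Phys. \textbf{320} (2013), 679--722.

\bibitem{Co} A.-C. Coulon Chalmin, \emph{Fast propagation in reaction-diffusion equations with fractional diffusion}, Ph.D. thesis, Universit\'e de Toulouse, 2014.

\bibitem{ES} L.~C. Evans and P.~E. Souganidis, \emph{A PDE approach to geometric optics for certain semilinear parabolic equations}, Indiana Univ. Math. J. \textbf{38} (1989), 141--172.

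\bibitem{HR} F. Hamel and L. Roques, \emph{Fast propagation for KPP equations with slowly decaying initial conditions}, J. Differential Equations \textbf{249} (2010), 1726--1745.

\bibitem{He} C. Henderson, \emph{Propagation of solutions to the Fisher--KPP equation with slowly decaying initial data}, Nonlinearity \textbf{29} (2016); arXiv:1505.07921.

\bibitem{Hu} Y. Hu, \emph{Nonlocal Fisher--KPP propagation with heavy tails}, preprint (2026), arXiv:2610.30986.

\bibitem{Le} A. L\'eculier, \emph{A singular limit in a fractional reaction-diffusion equation with periodic coefficients}, Commun. Math. Sci. \textbf{17} (2019); arXiv:1804.09938.

\bibitem{MM} S. M\'el\'eard and S. Mirrahimi, \emph{Singular limits for reaction-diffusion equations with fractional Laplacian and local or nonlocal nonlinearity}, Comm. Partial Differential Equations \textbf{40} (2015), 957--993.

\bibitem{ST} P.~E. Souganidis and A. Tarfulea, \emph{Front propagation for nonlocal KPP reaction-diffusion equations in periodic media}, arXiv:1707.00419. Published as \emph{Front propagation for integro-differential KPP reaction-diffusion equations in periodic media}, NoDEA Nonlinear Differential Equations Appl. \textbf{26} (2019), no.~4. Our references are to the arXiv version.

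\end{thebibliography}

\end{document}
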